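\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\nopagebreak\hfill$\Box$\par\bigskip}

\begin{document}

\title{A short proof of the Daugavet equation for operators not fixing
$\ell_1$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider Banach spaces $X\subset Y$ with embedding $J$, and suppose that
$\|J+T\|=1+\|T\|$ for all rank one operators $T:X\to Y$. Shvidkoy proved that
the same equality then holds for every operator which fixes no copy of
$\ell_1$. We give a short proof of this theorem that uses nothing beyond the
Hahn--Banach Theorem. In particular, Rosenthal's $\ell_1$ theorem and extreme
points are not needed. For an operator violating the equality we construct a
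copy of $\ell_1$ which it fixes, and we obtain a sharp estimate of the
constant.
\end{abstract}

\section{Introduction.}

Suppose $Y$ is a Banach space, $X\neq\{0\}$ is its closed subspace, and
$J:X\to Y$ is the embedding. One calls $(X,Y)$ a Daugavet pair when the
Daugavet equation
\begin{equation}
\|J+T\|=1+\|T\|  \label{DE}
\end{equation}
is satisfied by all bounded rank one operators $T:X\to Y$. An operator $T$
fixes a copy of $\ell_1$ if it is bounded from below on some subspace of $X$
isomorphic to $\ell_1$.

The equation goes back to Daugavet's work \cite{Daug} on compact operators in
$C[0,1]$. Kadets, Shvidkoy, Sirotkin and Werner \cite{kssw} showed that on any
Daugavet pair it passes from rank one operators to weakly compact ones, and
asked about operators not fixing copies of $\ell_1$. The affirmative answer is
the main result of Shvidkoy's paper \cite{shv}. We know of three proofs.

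i) The original one first describes Daugavet pairs by means of weak open sets,
applying the Krein--Milman Theorem and the Choquet Lemma in $X^{**}$. Then an
$\ell_1$-sequence is built by an induction in which an already chosen term is
replaced at every step. Rosenthal's $\ell_1$ theorem \cite{ros} and Mazur's
Theorem finish the argument.

ii) Kadets, Shvidkoy and Werner \cite{ksw} prove, for $X=Y$, that the operators
in question are narrow. They use the same description by weak open sets and an
extension of Rosenthal's characterization of separable spaces without $\ell_1$.

iii) Avil\'es, Kadets, Mart\'{\i}n, Mer\'{\i} and Shepelska \cite{scd} show that
separable bounded convex sets without $\ell_1$-sequences are slicely countably
determined. This rests on Bourgain's lemma about convex combinations of slices
and on a theorem of Todor\v cevi\'c \cite{tod} about compact sets of functions
of the first Baire class.

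All three apply a substantial theorem on the absence of $\ell_1$. We avoid this
by going in the opposite direction. If (\ref{DE}) fails, one induction produces
vectors $x_0,x_1,\ldots$, and the triangle inequality shows that
$(T(x_n-x_0))_{n\geq1}$ is equivalent to the canonical basis of $\ell_1$. The
argument is aimed at (\ref{DE}) itself and does not give the stronger
conclusions of ii) and iii).

Section 2 contains the facts on slices and weak open sets that we need, with
complete proofs. The step from slices to weak open sets is made there by
averaging in a Euclidean space. In Section 3 we prove the theorem
(Theorem \ref{main}) and derive from the proof a sharp inequality valid for all
operators. No cited result is used in the proofs.

The scalars are real, except in the closing remark. We write $B(X)$ for the
closed unit ball of $X$, $\mathcal{L}(X,Y)$ for the bounded linear operators
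from $X$ to $Y$, and $|\cdot|$, $\langle\cdot,\cdot\rangle$ for the Euclidean
norm and inner product of $\mathbb{R}^m$. From now on $(X,Y)$ is a Daugavet
pair.

\section{Slices and weak open sets.}

\begin{definition}
A \emph{slice} of $B(X)$ is any non-empty set of the form
$\{x\in B(X):x^*(x)>\alpha\}$ with $x^*\in X^*$, $\alpha\in\mathbb{R}$. For
$y\in Y$ and $\eps>0$ put
\[
D(y,\eps)=\{x\in B(X):\|y+x\|>\|y\|+1-\eps\}.
\]
\end{definition}

The first lemma, taken from \cite[Lemma 2.2]{kssw}, is the only place where the
Daugavet property is applied directly.

\begin{lemma}
\label{slice}The set $D(y,\eps)$ meets every slice of $B(X)$.
\end{lemma}

\emph{Proof.} It suffices to find, for a given $x^*\in X^*$ of norm one, vectors
$p_k\in B(X)$ with $x^*(p_k)\to1$ and $\|y+p_k\|\to\|y\|+1$. For $y=0$ the first
condition implies the second. For $y\neq0$, equation (\ref{DE}) for the operator
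$x\mapsto x^*(x)y$ gives $p_k\in B(X)$ with
\[
\|p_k+x^*(p_k)y\|\to1+\|y\|.
\]
Changing signs, we may assume $x^*(p_k)\geq0$. The left side is at most
$1+x^*(p_k)\|y\|$. Hence $x^*(p_k)\to1$, and so $\|p_k+y\|\to1+\|y\|$.\eop

The next statement is Shvidkoy's \cite{shv}, and so is the idea of enlarging the
norm by one summand at a time. To keep the average of the summands near a given
point we use, in place of Bourgain's lemma, the selection rule known from
Blackwell's approachability theorem \cite{bl} and from the perceptron algorithm.

\begin{lemma}
\label{dense}The set $D(y,\eps)$ is open and dense in $B(X)$ equipped with the
weak topology.
\end{lemma}

\emph{Proof.} It is open because the norm is weakly lower semicontinuous. Every
weak neighborhood of a point $x_0\in B(X)$ contains a set
$\{x\in B(X):|Q(x-x_0)|<1\}$ with $Q\in\mathcal{L}(X,\mathbb{R}^m)$. We shall
find a point of $D(y,\eps)$ in this set.

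Fix an integer $N>2+4\|Q\|^2$ and start with $r_0=0\in\mathbb{R}^m$, $y_0=Ny$.
Given $r_{k-1}$ and $y_{k-1}$, the set
\[
\{p\in B(X):\langle r_{k-1},Q(p-x_0)\rangle<1\}
\]
contains $x_0$, so it is a slice. By Lemma \ref{slice} it contains a vector
$p_k\in D(y_{k-1},\eps)$. Put $r_k=r_{k-1}+Q(p_k-x_0)$ and $y_k=y_{k-1}+p_k$.
Then
\[
|r_k|^2\leq|r_{k-1}|^2+2+4\|Q\|^2,\qquad \|y_k\|>\|y_{k-1}\|+1-\eps .
\]
Summing over $k=1,\ldots,N$, we see that $x=(p_1+\ldots+p_N)/N\in B(X)$
satisfies
\[
|Q(x-x_0)|=\frac{|r_N|}{N}<1,\qquad
\|y+x\|=\frac{\|y_N\|}{N}>\|y\|+1-\eps .
\]
\eop

Now we pass from one vector $y$ to a compact set. Estimates of type
(\ref{a}) below appear in \cite[Lemma 2.8]{kssw} and \cite{bk}, while (\ref{b})
comes from Mazur's classical way of selecting basic sequences. We need both for
the same $x$.

\begin{lemma}
\label{step}Let $T\in\mathcal{L}(X,Y)$, $x_0\in B(X)$, $\eps>0$, and let
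$K\subset Y$ be compact. Then there is an $x\in B(X)$ such that for all $y\in K$
and $0\leq t\leq1$
\begin{align}
\|y+tx\|&\geq\|y\|+t-\eps,  \label{a}\\
\|y+tT(x-x_0)\|&\geq\|y\|-\eps.  \label{b}
\end{align}
\end{lemma}

\emph{Proof.} Take a finite $\frac\eps3$-net $y_1,\ldots,y_m$ of $K$ and norm
one functionals $y_j^*\in Y^*$ with $y_j^*(y_j)=\|y_j\|$. The set
\[
U=\left\{x\in B(X):y_j^*(T(x-x_0))>-\tfrac\eps3,\ j=1,\ldots,m\right\}
\]
is a weak neighborhood of $x_0$ in $B(X)$. A finite intersection of dense open
sets is dense, so by Lemma \ref{dense} some $x\in U$ belongs to all the sets
$D(y_j,\frac\eps3)$. For this $x$,
\begin{align*}
\|y_j+tx\|&\geq\|y_j+x\|-(1-t)\geq\|y_j\|+t-\tfrac\eps3,\\
\|y_j+tT(x-x_0)\|&\geq y_j^*(y_j)+t\,y_j^*(T(x-x_0))\geq\|y_j\|-\tfrac\eps3 .
\end{align*}
Replacing $y_j$ by a point $y$ at distance at most $\frac\eps3$ from it costs at
most $\frac{2\eps}3$.\eop

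\section{The theorem and a sharp inequality.}

\begin{theorem}[Shvidkoy]
\label{main}Let $(X,Y)$ be a Daugavet pair. If $T\in\mathcal{L}(X,Y)$ fixes no
copy of $\ell_1$, then $\|J+T\|=1+\|T\|$.
\end{theorem}

Sums mixing the vectors $x_i$ with their images under $T$ already occur in
\cite{shv}. Here we center the images at $Tx_0$ and let the signs of the
coefficients decide which kind of term is used. This turns such a sum directly
into a lower $\ell_1$-estimate.

\smallskip\emph{Proof.} Suppose $\|J+T\|<1+\|T\|$. Choose $x_0\in B(X)$ with
\[
\delta=1+\|Tx_0\|-\|J+T\|>0,
\]
and fix $0<\eta\leq\delta/4$. Let $K_0=[0,1]\,Tx_0$. For $i=1,2,\ldots$ let
$x_i$ be the vector given by Lemma \ref{step} for $K=K_{i-1}$ and
$\eps=2^{-i}\eta$, and put
\[
z_i=x_i-x_0,\qquad K_i=K_{i-1}+[0,1]\,x_i+[0,1]\,Tz_i .
\]
Each $K_i$ is compact, being a finite sum of segments.

Take real numbers $a_1,\ldots,a_n$ with $\sum|a_i|=1$. Let $I=\{i:a_i<0\}$ and
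$s=\sum_{i\in I}|a_i|$. Define
\[
v_0=sTx_0,\qquad
v_i=\begin{cases}
v_{i-1}+|a_i|x_i, & i\in I,\\
v_{i-1}+a_iTz_i, & i\notin I.
\end{cases}
\]
Then $v_i\in K_i$ for every $i$. Applying (\ref{a}) at the steps $i\in I$ and
(\ref{b}) at the other steps, we get
\[
\|v_n\|\geq s\|Tx_0\|+s-\eta .
\]
On the other hand, $|a_i|(Tx_0+x_i)=a_iTz_i+|a_i|(J+T)x_i$ for $i\in I$, and
therefore
\[
v_n=\sum_{i=1}^na_iTz_i+\sum_{i\in I}|a_i|(J+T)x_i .
\]
The last sum has norm at most $s\|J+T\|$. Consequently,
\begin{equation}
\left\|\sum_{i=1}^na_iTz_i\right\|\geq s\|Tx_0\|+s-\eta-s\|J+T\|=s\delta-\eta .
\label{key}
\end{equation}

Changing the signs of all the $a_i$ does not affect the left side, so we may
assume $s\geq\frac12$. Then $s\delta-\eta\geq\delta/4$. By homogeneity, and since
$\|z_i\|\leq2$, all finite sequences $(a_i)$ satisfy
\[
\frac\delta4\sum|a_i|\leq\left\|T\sum a_iz_i\right\|
\leq\|T\|\left\|\sum a_iz_i\right\|\leq2\|T\|\sum|a_i| .
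\]
Thus the closed linear span of $(z_i)$ is isomorphic to $\ell_1$, and $T$ is
bounded from below on it.\eop

Inequality (\ref{key}) also tells how far an arbitrary operator can be from
satisfying (\ref{DE}). Denote by $\lambda(T)$ the supremum of those $c\geq0$ for
which there is an infinite sequence $(u_k)\subset B(X)$ with
$\|\sum b_kTu_k\|\geq c\sum|b_k|$ for all finite sequences $(b_k)$. So,
$\lambda(T)=0$ exactly when $T$ fixes no copy of $\ell_1$.

\begin{corollary}
Every $T\in\mathcal{L}(X,Y)$ satisfies
\[
\|J+T\|\geq1+\|T\|-2\lambda(T),
\]
and the constant $2$ cannot be lowered for any Daugavet pair.
\end{corollary}

\emph{Proof.} We may assume that (\ref{DE}) fails. In the notation of the
previous proof let
\[
u_k=\tfrac12(x_{2k}-x_{2k-1})=\tfrac12(z_{2k}-z_{2k-1})\in B(X).
\]
If $\sum|b_k|=1$, then $\sum b_ku_k=\sum a_iz_i$ with $\sum|a_i|=1$ and
$s=\frac12$. Hence (\ref{key}) gives $\lambda(T)\geq\delta/2-\eta$. It remains to
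let $\eta\to0$ and $\|Tx_0\|\to\|T\|$. For $T=-J$ we have $\|J+T\|=0$ and
$\lambda(T)\leq\|T\|=1$, which shows that $2$ is optimal.\eop

\noindent\textbf{Remark.} Theorem \ref{main} holds for complex spaces as well.
In Lemma \ref{slice} slices are defined by $\mathrm{Re}\,x^*$, and the $p_k$ are
multiplied by unimodular scalars instead of signs. Lemmas \ref{dense} and
\ref{step} then apply to the underlying real spaces. In the proof of the theorem
choose $m\geq3$ so that
\[
\delta'=1+\cos(\pi/m)\|Tx_0\|-\|J+T\|>0,
\]
put $\eta=\delta'/(2m)$, and use the closed unit disc in place of $[0,1]$ to
define the $K_i$. These sets are now invariant under rotations, so (\ref{a}) and
(\ref{b}) hold for complex $t$ with $|t|\leq1$, with $|t|$ on the right of
(\ref{a}).

Given $\sum|a_i|=1$, divide the plane into $m$ equal sectors. For one of them the
set $I$ of indices $i$ with $a_i$ in that sector satisfies
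$s=\sum_{i\in I}|a_i|\geq1/m$, and $|\sum_{i\in I}a_i|\geq s\cos(\pi/m)$. Start
from $v_0=-(\sum_{i\in I}a_i)Tx_0$, add $-a_ix_i$ when $i\in I$, and add
$a_iTz_i$ otherwise. Then $v_n=\sum a_iTz_i-\sum_{i\in I}a_i(J+T)x_i$, and as in
(\ref{key}) we obtain $\|\sum a_iTz_i\|\geq s\delta'-\eta\geq\delta'/(2m)$.

\end{document}
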